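\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Near}{\mathsf{Near}}
\newcommand{\Vor}{\mathsf{Vor}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Voronoi cells of lattices with non-unimodal face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

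\begin{document}

\begin{abstract}
We answer the unimodality question for parallelohedra, the convex polytopes that tile space by translations, in the negative.
The $f$-vector of the Voronoi cell of a lattice can have any number of peaks, in any order of height, and the dimension of a random face can have any limit law.
We give an explicit non-unimodal example.
Unimodality also fails for lattices in general position: in every sufficiently large dimension, there is a nonempty open set of lattices whose Voronoi cells are simple polytopes with non-unimodal $f$-vectors.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{parallelohedron} is a convex polytope that tiles space face-to-face by translations, and the basic examples are the Voronoi cells of lattices.
Voronoi studied their face numbers for \emph{primitive} lattices, which form an open dense set~\cite{Voronoi}.
He proved that these numbers are at most those of the permutohedron.
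Equality holds when all Delaunay simplices are unimodular, and the face numbers are then log-concave.
In this paper we ask whether the face numbers of a parallelohedron must at least be unimodal.

\medskip
For arbitrary polytopes, this is a classical question usually attributed to Motzkin.
Bj\"orner~\cite{Bjorner} and Billera and Lee~\cite{BilleraLee} found simplicial counterexamples; see also~\cite[Section~8.6]{Ziegler}.
The question has since been considered for more rigid families.
Major and T\'oth found a cubical counterexample~\cite{MajorToth}, while Fukuda, Saito, Tamura, and Tokuyama proved log-concavity for simple hyperplane arrangements~\cite{FSTT}.
The counterexamples just mentioned come from the $g$-theorem or from gluing polytopes along facets, and neither method respects the tiling property.
To our knowledge, the case of parallelohedra has remained open.

\medskip
We show that unimodality fails for Voronoi cells, and that it fails even for primitive lattices.
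Our first result counts the faces of certain Voronoi cells through a surjection onto the faces of a smaller cell, with a product formula for each fiber.
This lets us superimpose as many peaks as we like.
The resulting lattices are degenerate, and moving them into general position changes their face numbers completely.
The primitive case therefore needs a second construction, in which non-unimodular simplices are placed in a controlled way.

\medskip
Several of the ingredients are classical.
Adding sequences with separated peaks is the idea behind the examples in~\cite[Section~8.6]{Ziegler}.
Our lattices are obtained by stacking layers~\cite{ConwaySloane}; their Voronoi cells resemble the deformed products of Amenta and Ziegler~\cite{AmentaZiegler}, and their Delaunay cells are Cayley polytopes~\cite{HRS}.
Counting Delaunay simplices through residues modulo~$n$ goes back to Voronoi.
The final estimate uses the transfer matrix of the Ising chain, and its mechanism is a first-order transition of mean-field type.

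\medskip
Section~\ref{sec:main} contains the definitions and the main results.
In Section~\ref{sec:clusters}, we connect the face numbers of a primitive lattice with a counting function that behaves better under our constructions.
The proofs occupy Sections~\ref{sec:layered} and~\ref{sec:primitive}.

\section{Face numbers of Voronoi cells}
\label{sec:main}

\subsection{Main definitions}

A \Dfn{lattice} is a discrete subgroup of full rank in a Euclidean space.
For a nonempty closed discrete set~$X$, let $\Near(x,X)$ be the set of points of~$X$ closest to~$x$.
The \Dfn{Delaunay cells} of a lattice~$L$ are the finite sets $\Near(x,L)$.
Their convex hulls are the faces of a tiling, and the dimension of a cell is that of its convex hull.
The \Dfn{Voronoi cell} of~$L$ is
\[
  \Vor(L)=\{x \mid 0\in\Near(x,L)\}.
\]
If $L$ has rank~$d$, then the $k$-dimensional faces of $\Vor(L)$ correspond bijectively to the $(d-k)$-dimensional Delaunay cells containing~$0$.
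We write $f_k=f_k(L)$ for their number and set
\[
  f(L;t)=\sum_{k=0}^d f_k(L)\,t^k .
\]
The \Dfn{$f$-vector} $(f_0,\dots,f_d)$ is \Dfn{unimodal} if it first weakly increases and then weakly decreases.

The lattice is \Dfn{primitive} if all its Delaunay cells are affinely independent.
In this case $\Vor(L)$ is a simple polytope, and every nonempty subset of a Delaunay cell is a Delaunay cell.
We use the following facts from Voronoi's reduction theory; see~\cite{Voronoi} and~\cite[Chapter~4]{Schurmann}.
\begin{enumerate}
  \item[(V1)] Every lattice can be made primitive by an arbitrarily small change of the inner product.
  \item[(V2)] After a sufficiently small change of the inner product, the new Delaunay tiling refines the old one. In particular, it does not change if the lattice was primitive.
\end{enumerate}
A \Dfn{primitive refinement} of~$L$ is the same group with an inner product chosen as in (V1) and (V2).

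\begin{example}
\label{ex:perm}
Write $[M]=\{1,\dots,M\}$.
Let $A_{M-1}^*$ be the orthogonal projection of~$\Z^M$ to the hyperplane with coordinate sum zero, and let $e_S$ be the image of the indicator vector of $S\subseteq[M]$.
This lattice is primitive, and its Voronoi cell is the permutohedron~\cite[Chapter~21]{ConwaySloane}.
The Delaunay cells containing~$0$ are the sets
\[
  \{e_{B_1\cup\dots\cup B_i}\mid 0\le i<k\}
\]
for the ordered set partitions $(B_1,\dots,B_k)$ of~$[M]$.
The corresponding face has dimension $M-k$.
\end{example}

All our examples come from the following construction.

\begin{definition}
Let $\Lambda\subseteq U$ be a primitive lattice, let $K\subseteq W$ be any lattice, and let $\varphi\colon\Lambda\to W/K$ be a homomorphism.
For $R>0$, the \Dfn{layered lattice} is
\[
  L_R(\Lambda,K,\varphi)=\{(\lambda,z)\mid \lambda\in\Lambda,\ z\in\varphi(\lambda)\}\subseteq U\oplus W,
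\]
where $(u,x)\in U\oplus W$ has squared norm $R^2|u|^2+|x|^2$.
We call $z$ the \Dfn{height} of $(\lambda,z)$.
\end{definition}

When $K$ is the standard lattice $\Z^N$, the map~$\varphi$ is a list of \Dfn{characters} $\varphi_1,\dots,\varphi_N\colon\Lambda\to\R/\Z$.
A character of $A_{M-1}^*$ is a vector in $(\R/\Z)^M$ with sum zero.
Its values on the cell of $(B_1,\dots,B_k)$ are its partial sums along the blocks.

\subsection{Main results}

Set $\ell_j=j+1+jt$.
This polynomial counts the vertices and edges of a segment divided into $j$ pieces.

\begin{theorem}
\label{thm:formula}
Let $\Lambda$ be a primitive lattice with characters $\varphi_1,\dots,\varphi_N$.
For all sufficiently large~$R$, the lattice $L=L_R(\Lambda,\Z^N,\varphi)$ satisfies
\[
  f(L;t)=\sum_{\sigma}t^{\rank\Lambda-\dim\sigma}\prod_{i=1}^N \ell_{\#\varphi_i(\sigma)},
\]
where $\sigma$ ranges over the Delaunay cells of~$\Lambda$ containing~$0$.
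\end{theorem}

\begin{example}
For $\Lambda=\Z$ and two nonzero characters, we obtain
\[
  2\ell_2^2+t\ell_1^2=18+28t+12t^2+t^3,
\]
which counts the faces of the elongated dodecahedron.
For $\Lambda=A_2^*$ and one generic character, we obtain $6\ell_3+6t\ell_2+t^2\ell_1=24+36t+14t^2+t^3$, which counts the faces of the truncated octahedron.
\end{example}

\begin{example}
\label{ex:main}
Let $\Lambda=A_3^*$, and take $r$ copies of the character $\frac15(1,-1,2,-2)$ and $s$ copies of $\frac15(1,1,-1,-1)$.
On the $8$ permutations in which $1$ and $2$ are not cyclically adjacent, these characters take $4$ and $2$ values, respectively.
On the other $16$ permutations, both take $3$ values.
Including the remaining $51$ ordered set partitions gives
\begin{equation}
\label{eq:example}
\begin{split}
  f(L;t)={}&8\ell_4^r\ell_2^s+16\ell_3^{r+s}+t\big(12\ell_2^r\ell_3^s+24\ell_3^r\ell_2^s\big)\\
  &+t^2\big(8\ell_2^{r+s}+2\ell_1^r\ell_2^s+4\ell_2^r\ell_1^s\big)+t^3\ell_1^{r+s}.
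\end{split}
\end{equation}
\end{example}

The first two summands can be given comparable size while peaking at different places.

\begin{corollary}
\label{cor:explicit}
For $r=2\,677\,700$ and $s=2\,000\,000$, the Voronoi cell in Example~\ref{ex:main} has a non-unimodal $f$-vector.
\end{corollary}

We have not tried to minimize the dimension.
With larger permutohedra, we can prescribe much more.
A lattice is \Dfn{integral} if all inner products of its vectors are integers.

\begin{corollary}
\label{cor:peaks}
Let $k\ge2$, and let $\pi$ be a permutation of~$[k]$.
There is an $\varepsilon>0$ such that, for every sufficiently large~$d$, some integral lattice of rank~$d$ has indices
\[
  -1=v_0<p_1<v_1<p_2<\dots<v_{k-1}<p_k<v_k=d+1
\]
with the following properties.
\begin{itemize}
  \item The largest face number with index strictly between $v_{i-1}$ and $v_i$ is $f_{p_i}$.
  \item We have $f_{p_i}<f_{p_j}$ whenever $\pi(i)<\pi(j)$.
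  \item We have $f_{v_i}\le e^{-\varepsilon d}f_{p_j}$ for all $i\in[k-1]$ and $j\in[k]$.
\end{itemize}
\end{corollary}

Let $X_L$ be the dimension of a uniformly random nonempty face of $\Vor(L)$.

\begin{corollary}
\label{cor:laws}
For every Borel probability measure~$\mu$ on~$\R$, there are integral lattices~$L_n$ and numbers $a_n\in\R$ and $b_n>0$ such that $(X_{L_n}-a_n)/b_n$ converges in distribution to~$\mu$.
\end{corollary}

Our second main result shows that general position does not restore unimodality.

\begin{theorem}
\label{thm:primitive}
For every sufficiently large~$d$, there is a primitive lattice of rank~$d$ whose Voronoi cell has a non-unimodal $f$-vector.
\end{theorem}

By (V2), this property then holds on a nonempty open set of lattices.

\begin{remark}[$h$-polynomials]
The $h$-polynomial of a simple Voronoi cell is $f(L;t-1)$.
For the permutohedron it is the Eulerian polynomial, which has only real roots.
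By Newton's inequalities, the $h$-polynomials of the cells in Theorem~\ref{thm:primitive} have nonreal roots.
\end{remark}

\begin{remark}[Zonotopes]
We do not know whether a zonotope, space-filling or not, can have a non-unimodal $f$-vector.
\end{remark}

\section{Clusters and face numbers}
\label{sec:clusters}

In this section, $L$ is a primitive lattice of rank~$d$.
An \Dfn{$n$-cluster} of~$L$ is a multiset of $n\ge1$ lattice points whose support is a Delaunay cell, considered up to translation by~$L$.
Let $E(L;n)$ be the number of $n$-clusters.

\begin{lemma}
\label{lem:clusters}
Summing the points defines an injection from the set of $n$-clusters to $L/nL$.
Moreover,
\[
  E(L;n)=\sum_{k=0}^d\frac{f_{d-k}(L)}{k+1}\binom{n-1}{k}.
\]
\end{lemma}

\begin{proof}
The average of the multiset lies in the relative interior of exactly one Delaunay simplex, and its barycentric coordinates there give the multiplicities.
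This proves injectivity.
A $k$-dimensional cell is the support of $\binom{n-1}{k}$ multisets of size~$n$, and exactly $k+1$ of its translates contain~$0$.
\end{proof}

If all Delaunay simplices are unimodular, then the injection is a bijection and $E(L;n)=n^d$.
The face numbers are then those of the permutohedron, so Theorem~\ref{thm:primitive} requires non-unimodular simplices.

\begin{example}
\label{ex:clusters}
For $p\in[n]^M$, the points $e_{\{a\mid p_a<i\}}$ with $i\in[n]$ form an $n$-cluster of $A_{M-1}^*$.
Its sum is $\sum_a(n-p_a)e_{\{a\}}$, which runs through each class of $A_{M-1}^*/nA_{M-1}^*$ exactly $n$ times.
Hence a uniformly random~$p$ gives a uniformly random cluster.
\end{example}

The next lemma is an instance of variation diminishing~\cite{Karlin}.

\begin{lemma}
\label{lem:valley}
Suppose that $n_-<n_0<n_+$ are positive integers such that, for both signs,
\[
  2^{-n_\pm}E(L;n_\pm)>(d+1)\,2^{-n_0}E(L;n_0).
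\]
Then the $f$-vector of $\Vor(L)$ is not unimodal.
\end{lemma}

\begin{proof}
Set $b_k=f_{d-k}$, with $b_k=0$ for $k>d$, and let $S(n)=2^{1-n}\sum_k b_k\binom{n-1}{k}$.
By Lemma~\ref{lem:clusters}, the ratio of $S(n)$ to $2^{1-n}E(L;n)$ lies between $1$ and $d+1$.
Thus $S(n_-)>S(n_0)<S(n_+)$.
Pascal's rule gives
\[
  \delta(n):=2^n\big(S(n+1)-S(n)\big)=\sum_k(b_{k+1}-b_k)\binom{n-1}{k}.
\]
Assume that $b_{k+1}-b_k$ is nonnegative for $k<k_0$ and nonpositive for $k\ge k_0$.
If $\delta(n)<0$, then $k_0<n$.
With $c=n/(n-k_0)$, we have $\binom nk\le c\binom{n-1}k$ for $k<k_0$, and the reverse inequality for $k\ge k_0$.
Hence $\delta(n+1)\le c\,\delta(n)<0$.
So $S$ never increases after a strict decrease, which is a contradiction.
\end{proof}

\section{The faces of a layered lattice}
\label{sec:layered}

Here we prove Theorem~\ref{thm:formula} and its corollaries.
We first describe the Delaunay cells of an arbitrary layered lattice, since Section~\ref{sec:primitive} needs this generality.

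\subsection{The product formula}

For a Delaunay cell~$\sigma$ of~$\Lambda$ and a point $x\in W$, set
\[
  D(\sigma,x)=\big\{(\lambda,z)\mid\lambda\in\sigma,\ z\in\Near(x,\varphi(\lambda))\big\}.
\]
Since $\sigma$ is affinely independent,
\begin{equation}
\label{eq:dim}
  \dim D(\sigma,x)=\dim\sigma+\dim\sum_{\lambda\in\sigma}\Near(x,\varphi(\lambda)),
\end{equation}
where the sum is a Minkowski sum.

\begin{lemma}
\label{lem:cells}
For all sufficiently large~$R$, the Delaunay cells of $L_R(\Lambda,K,\varphi)$ are exactly the sets $D(\sigma,x)$.
\end{lemma}

\begin{proof}
Fix $x\in W$ and put $\varepsilon_\lambda=R^{-2}\dist(x,\varphi(\lambda))^2$.
These numbers lie in an interval $[0,\varepsilon]$, where $\varepsilon$ is independent of $x$ and~$\lambda$ and tends to~$0$ as $R\to\infty$.
The lattice points closest to $(u,x)$ are the pairs $(\lambda,z)$ such that $z\in\Near(x,\varphi(\lambda))$ and $\lambda$ minimizes $|u-\lambda|^2+\varepsilon_\lambda$.
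We must show that, for small~$\varepsilon$, the sets of minimizers obtained by varying~$u$ are exactly the Delaunay cells of~$\Lambda$.

If $u$ is close to a given point~$u_0$ and $\varepsilon$ is small, then all minimizers lie in $\Near(u_0,\Lambda)$.
They therefore form a Delaunay cell.
As $U/\Lambda$ is compact, one choice of~$\varepsilon$ works for all~$u$.

Conversely, let $\sigma=\Near(u_0,\Lambda)$.
The condition that $|u-\lambda|^2+\varepsilon_\lambda$ be constant on~$\sigma$ is a system of $\dim\sigma$ independent linear equations in~$u$.
It has a solution within distance $O(\varepsilon)$ of~$u_0$.
For small~$\varepsilon$, the set of minimizers at this solution is~$\sigma$.
Up to translation there are only finitely many cells, so again one choice of~$\varepsilon$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The cell $D(\sigma,x)$ contains the origin if and only if $0\in\sigma$ and $x\in[-\frac12,\frac12]^N$.
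Fix~$\sigma$.
Each nonzero $c\in\varphi_i(\sigma)$ determines one point of $c+\frac12$ in the open interval $(-\frac12,\frac12)$.
These points divide $[-\frac12,\frac12]$ into $\#\varphi_i(\sigma)$ edges.
The sets $\Near(x_i,c)$ for $c\in\varphi_i(\sigma)$ determine, and are determined by, the vertex or open edge containing~$x_i$.
Thus the cells above~$\sigma$ correspond to choices of one vertex or edge for each $i\in[N]$.
By~\eqref{eq:dim}, the dimension of the cell is $\dim\sigma$ plus the number of vertices chosen.
The dimension of the corresponding face is therefore $\rank\Lambda-\dim\sigma$ plus the number of edges chosen.
\end{proof}

The polynomial $\ell_j/(2j+1)$ is the generating function of a $\{0,1\}$-valued random variable with mean $j/(2j+1)$.
Hoeffding's inequality~\cite{Hoeffding} states that a sum of $N$ independent $\{0,1\}$-valued variables differs from its mean by at least~$a>0$ with probability at most $2\exp(-2a^2/N)$.

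\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Divide~\eqref{eq:example} by $7^{r+s}$.
Since $r\log\frac97-s\log\frac75=0.171\ldots$, the coefficients of the first summand add up to a number between $8$ and~$16$.
Those of the second add up to~$16$, and all others add up to at most $51(5/7)^s<0.01$.
The means of the first two summands are
\[
  \tfrac49r+\tfrac25s=1\,990\,088.8\ldots
  \qquad\text{and}\qquad
  \tfrac37(r+s)=2\,004\,728.5\ldots.
\]
Consider three consecutive blocks of $7300$ indices, the first starting at $1\,986\,450$.
The first block contains all indices within $3600$ of the first mean, and the third block contains all indices within $3600$ of the second.
We have $2\exp(-2\cdot3600^2/(r+s))<0.01$.
Hence the sums of the coefficients over the three blocks are greater than~$7$, less than~$1$, and greater than~$15$, respectively.
This is impossible for a unimodal sequence.
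\end{proof}

\subsection{Prescribing the peaks}

The other two corollaries follow from one construction.

\begin{proposition}
\label{prop:mixture}
For every $k\ge2$, there are constants $a\in\R$ and $b,\eta>0$ with the following property.
Let $\xi_1,\dots,\xi_k\in(0,1)$, and let $w_1,\dots,w_k$ be positive functions of~$d$ with $\log w_i=o(d)$.
For all large~$d$, there are an integral lattice~$L$ of rank~$d$ and a number $Z>0$ such that
\[
  f(L;t)/Z=\sum_{i=1}^k(1+o(1))\,w_iP_i(t)+Q(t).
\]
Here $P_i$ is the generating function of a sum of at most~$d$ independent $\{0,1\}$-valued variables, this sum has mean $(a+b\xi_i)d+o(d)$, and $Q$ has nonnegative coefficients with $Q(1)=O(e^{-\eta d})$.
\end{proposition}

\begin{proof}
Let $G$ be the graph consisting of a cycle on $\Z/3k\Z$ and one more vertex, joined to $3i$ by an edge~$g_i$ and to $3i+1$ by an edge~$g_i'$, for $i\in[k]$.
It has exactly $k$ Hamiltonian cycles $C_1,\dots,C_k$, and the edges $g_i,g_i'$ lie on~$C_i$ only.
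Identify its vertex set with $[M]$, where $M=3k+1$, and take $\Lambda=A_{M-1}^*$.

Let $S$ be a set of pairs from~$[M]$ which is empty, has one element, or consists of two intersecting pairs.
Choose $c\in\Q^M$ orthogonal to the indicator vectors of~$[M]$ and of the pairs in~$S$, otherwise generic, and with $\sum_j|c_j|<1$.
A proper nonempty subset of~$[M]$ then has an integer $c$-sum if and only if it or its complement belongs to~$S$.
Let $\varphi_S$ be the character given by~$c$.
Reading a permutation of~$[M]$ cyclically gives a cycle~$C$, and each pair of~$S$ that is an edge of~$C$ causes exactly one coincidence among the partial sums.
Thus $\varphi_S$ takes $M-\#(S\cap C)$ values on the cell of this permutation.
On a lower-dimensional cell, it takes at most $M-1$ values.

Put $q=2M+1$.
For $j=1,2$, replacing a factor $\ell_M$ by $\ell_{M-j}$ multiplies the value at $t=1$ by $e^{-\alpha_j}$ and lowers the mean by~$\beta_j$, where
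\[
  \alpha_j=\log\frac q{q-2j}
  \qquad\text{and}\qquad
  \beta_j=\frac{e^{\alpha_j}-1}{2q}.
\]
We have $\alpha_1<\alpha_2$, so $\beta_1/\alpha_1<\beta_2/\alpha_2$ by convexity.
The ratio $\alpha_1/\alpha_2$ is irrational because $q$, $q-2$, and $q-4$ are pairwise coprime.
For any fixed $\eta>0$ and large~$d$, we can therefore find positive integers $r_i,s_i$ with
\[
  r_i\alpha_1=\xi_i\eta d+o(d)
  \qquad\text{and}\qquad
  r_i\alpha_1+s_i\alpha_2=\eta d-\log w_i+o(1).
\]
Indeed, any $\lfloor\sqrt d\rfloor$ consecutive multiples of~$\alpha_1$ are $o(1)$-dense modulo~$\alpha_2$.

Take $r_i$ copies of $\varphi_{\{g_i\}}$ and $s_i$ copies of $\varphi_{\{g_i,g_i'\}}$ for each~$i$.
Take also $\lceil2\eta d/\alpha_1\rceil$ copies of $\varphi_{\{g\}}$ for each pair~$g$ that is not an edge of~$G$.
If $\eta$ is small enough in terms of~$k$, this uses at most $d/2$ characters for large~$d$.
Add copies of $\varphi_\emptyset$ until there are $N=d-M+1$ characters, and apply Theorem~\ref{thm:formula} with a large integer~$R$.
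The inner products are rational, so the lattice is integral after scaling.

Set $Z=2Mq^Ne^{-\eta d}$.
The $2M$ permutations with cycle~$C_i$ contribute
\[
  2M\,\ell_M^{N-r_i-s_i}\ell_{M-1}^{r_i}\ell_{M-2}^{s_i}.
\]
The value of this term at $t=1$ is $(1+o(1))w_iZ$, and its mean is
\[
  \frac{NM}q-r_i\beta_1-s_i\beta_2
  =\left(\frac Mq-\eta\frac{\beta_2}{\alpha_2}\right)d
  +\eta\left(\frac{\beta_2}{\alpha_2}-\frac{\beta_1}{\alpha_1}\right)\xi_id+o(d).
\]
For every other cell, at least $2\eta d/\alpha_1$ characters take fewer than $M$ values.
Its contribution at $t=1$ is thus at most $q^Ne^{-2\eta d}$.
The number of cells depends only on~$k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peaks}]
Apply Proposition~\ref{prop:mixture} with $\xi_i=i/(k+1)$ and $w_i=d^{2\pi(i)}$.
For $i\in[k-1]$, let $v_i$ be the integer part of $\big(a+b(\xi_i+\xi_{i+1})/2\big)d$.
By Hoeffding's inequality, $P_i$ has exponentially small mass outside the open interval $(v_{i-1},v_i)$.
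Hence $f_{v_i}/Z$ is exponentially small for $i\in[k-1]$, and the face numbers in the $i$th interval add up to $(1+o(1))w_iZ$.
The largest of them is at most this sum and at least this sum divided by $d+1$.
The claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laws}]
Apply Proposition~\ref{prop:mixture} with constant weights of sum~$1$.
Then $(X_L-ad)/(bd)$ converges in distribution to $\sum_iw_i\delta_{\xi_i}$.
After affine changes, this gives every finitely supported probability measure on~$\R$.
These measures are weakly dense, so a diagonal argument finishes the proof.
\end{proof}

\section{Constructing primitive examples}
\label{sec:primitive}

We now prove Theorem~\ref{thm:primitive}.
We first build an extension of rank six whose effect on a cluster depends on a single statistic.
We then apply it many times to $A_{M-1}^*$ and verify the hypothesis of Lemma~\ref{lem:valley}.

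\subsection{Lifting clusters}

Let $L$ be a primitive refinement of $L_R(\Lambda,K,\varphi)$, with $R$ as in Lemma~\ref{lem:cells}.
Every Delaunay cell of~$L$ lies in some $D(\sigma,x)$.
The projection $\pi\colon L\to\Lambda$ therefore maps clusters to clusters, and we call the preimages of a cluster its \Dfn{lifts}.

Fix a multiset~$\cC$ representing an $n$-cluster of~$\Lambda$, with support~$\sigma$, multiplicities~$n_\lambda$, and sum~$s$.
Its lifts are represented by multisets projecting to~$\cC$, uniquely up to translation by~$K$.
By Lemma~\ref{lem:clusters}, summation embeds them into $\pi^{-1}(s)/nK$, a set of size $n^{\rank K}$.

For $w\in\pi^{-1}(s)$, let $T$ be the Delaunay cell of~$L$ whose convex hull contains $w/n$ in its relative interior.
Write $w=\sum_{v\in T}c_vv$ with $c_v>0$ and $\sum_vc_v=n$.
Then $w$ is the sum of a lift if and only if all $c_v$ are integers.
Let $T_\lambda=T\cap\pi^{-1}(\lambda)$.
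Uniqueness of barycentric coordinates in~$\Lambda$ gives $\pi(T)=\sigma$ and $\sum_{v\in T_\lambda}c_v=n_\lambda$.
After choosing points $v_\lambda\in T_\lambda$, we obtain
\begin{equation}
\label{eq:vertical}
  \sum_{\lambda\in\sigma}\ \sum_{v\in T_\lambda\setminus\{v_\lambda\}}c_v(v-v_\lambda)
  =w-\sum_{\lambda\in\sigma}n_\lambda v_\lambda\in K.
\end{equation}
We call the vectors $v-v_\lambda$ appearing here the \Dfn{vertical edges} of~$T$.
They are linearly independent.
There is a point~$x$ such that each of them is a difference of two points in one of the sets $\Near(x,\varphi(\lambda))$.
Equation~\eqref{eq:vertical} proves the following.

\begin{lemma}
\label{lem:lift}
If the vertical edges of~$T$ are part of a basis of~$K$, then $w$ is the sum of a lift.
In particular, for $K=\Z$, every $n$-cluster has exactly $n$ lifts.
\end{lemma}

We need two choices of~$K$ in rank three.
For the first, let $\chi\colon\Lambda\to\Z/2\Z$ be a homomorphism, and call $\lambda$ \Dfn{odd} if $\chi(\lambda)=1$.
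Set
\[
  H=\Z^3\cup(\Z+\tfrac12)^3 .
\]

\begin{lemma}
\label{lem:first}
Let $K=\Z^3$ with squared norm $\sum_iz_i^2-\frac14\sum_{i<j}z_iz_j$, and let $\varphi(\lambda)=\chi(\lambda)(\frac12,\frac12,\frac12)+\Z^3$.
An $n$-cluster with $n_1$ odd points has exactly $n^3$ lifts.
They can be indexed by $p\in[n]^3$ so that their heights are, up to translation, the vectors $z(1),\dots,z(n)\in H$ given by
\begin{equation}
\label{eq:heights}
  z_i(j)=\tfrac12\mathbf 1_{j\le n_1}+\mathbf 1_{j>p_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix~$x$, and let $N_0$ and $N_1$ be its sets of nearest points in $\Z^3$ and $(\Z+\frac12)^3$.
Every $y\in\Vor(K)$ satisfies $|y_i-\frac18\sum_{j\ne i}y_j|\le\frac12$ for all~$i$, and hence $|y_i|\le\frac23$.
So any two points of $N_0\cup N_1$ differ by at most~$1$ in each coordinate.
In particular, no coordinate varies on both $N_0$ and~$N_1$.

Each of the two sets is a chain in the componentwise order.
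Otherwise it contains points $z$ and $z-a+b$, where $a$ and $b$ are nonzero $0/1$-vectors with disjoint supports.
Then $\langle a,b\rangle<0$, and
\[
  |z-a-x|^2+|z+b-x|^2=|z-x|^2+|z-a+b-x|^2+2\langle a,b\rangle
\]
shows that $z-a$ or $z+b$ is closer to~$x$.

After reordering the coordinates, every difference within $N_0$ or within~$N_1$ is therefore, up to sign, a $0/1$-vector with consecutive ones.
Such vectors form a totally unimodular matrix.
By Lemma~\ref{lem:lift}, there is one lift for each of the $n^3$ possible sums.

In each coordinate, the heights of a lift consist of $n_1$ elements of $\Z+\frac12$ and $n-n_1$ integers, lying in an interval of length~$1$.
Up to integer translation there are exactly $n$ such multisets, namely those in~\eqref{eq:heights}, and their sums are distinct modulo~$n$.
Finally, a multiset supported on a chain is determined by its coordinate multisets.
This identifies the lifts as claimed.
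\end{proof}

The second choice is the body-centered cubic lattice $K=2H$ with the standard inner product.
It is similar to $A_3^*$, and its Voronoi cell is given by $\|x\|_\infty\le1$ and $\|x\|_1\le\frac32$.
Two points in a common Delaunay cell differ by a \emph{long} vector $\pm2\mathbf e_i$ or by a \emph{short} vector $(\pm1,\pm1,\pm1)$.
The group $H/K$ is isomorphic to $(\Z/2\Z)^3$, and it contains $\Z^3/K=\{0,\mathbf e_1,\mathbf e_2,\mathbf e_3\}$ with index two.

\begin{lemma}
\label{lem:second}
Let $K=2H$, and suppose that $\varphi$ takes values in $H/K$.
Call three points of a cluster \emph{bad} if their images under~$\varphi$ are distinct and lie in one coset of $\Z^3/K$.
An $n$-cluster with $B$ bad triples, counted with multiplicity, has exactly $n^3-B$ lifts.
\end{lemma}

\begin{proof}
The lattice~$K$ has covolume~$4$.
Three independent vectors, each long or short, have determinant $\pm4$ unless all three are long.
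One or two independent vectors can be completed by short ones.
Thus Lemma~\ref{lem:lift} applies unless the vertical edges of~$T$ are $\pm2\mathbf e_1,\pm2\mathbf e_2,\pm2\mathbf e_3$.
Call such a cell~$T$ \emph{exceptional}.

The vertical edges of an exceptional cell lie above three different points $\lambda_1,\lambda_2,\lambda_3$, because $2\mathbf e_i\pm2\mathbf e_j$ is neither long nor short.
The heights in $T_{\lambda_i}$ are $y^{(i)}\pm\mathbf e_i$ for some $y^{(i)}\in H$.
If $T\subseteq D(\sigma,x)$, the description of $\Vor(K)$ gives
\[
  x_i=y^{(i)}_i\qquad\text{and}\qquad\|x-y^{(i)}\|_1\le\tfrac12 .
\]
Two of the points $y^{(i)}$ are congruent modulo~$\Z^3$.
So is the third, since otherwise it would differ from~$x$ by at least~$\frac12$ in two coordinates.
Hence $x-y^{(i)}\in\Z^3$, which forces $x=y^{(i)}$ for all~$i$.
We conclude that $x$ is determined by~$T$, that $x\in H$, and that $\varphi(\lambda_i)=x+\mathbf e_i+K$.

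Conversely, let $x\in H$ and $\lambda_1,\lambda_2,\lambda_3\in\sigma$ satisfy $\varphi(\lambda_i)=x+\mathbf e_i+K$.
Each set $\Near(x,\varphi(\lambda))$ is of the form $\{x\}$ or $\{x\pm v/2\}$, with $v$ long or short.
For positive weights~$m_\lambda$ of sum~$1$, the fiber of $\conv D(\sigma,x)$ over $\sum_\lambda m_\lambda\lambda$ is the zonotope
\[
  \sum_{\lambda\in\sigma}m_\lambda\conv\Near(x,\varphi(\lambda)).
\]
The coefficient of $m_{\lambda_1}m_{\lambda_2}m_{\lambda_3}$ in its homogeneous volume polynomial is~$8$.
The Delaunay triangulation of~$L$ divides this zonotope into parallelepipeds.
A simplex contributes to this coefficient if and only if its vertical edges lie above $\lambda_1,\lambda_2,\lambda_3$, and it then contributes~$8$.
So there is exactly one such simplex.

The sets $\{x+\mathbf e_1,x+\mathbf e_2,x+\mathbf e_3\}$ for $x\in H/K$ are the three-element subsets of the cosets of $\Z^3/K$, each occurring once.
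Thus the exceptional cells above~$\sigma$, modulo~$K$, correspond bijectively to the bad triples in~$\sigma$.
The points~$w$ belonging to one such cell are the points of $\pi^{-1}(s)$ in an open box with side lengths $2n_{\lambda_1},2n_{\lambda_2},2n_{\lambda_3}$ and with corners in $\pi^{-1}(s)$.
By~\eqref{eq:vertical}, such a point fails to be the sum of a lift exactly when its three coordinates relative to a corner are odd.
There are $n_{\lambda_1}n_{\lambda_2}n_{\lambda_3}$ of these.
\end{proof}

Define the \Dfn{imbalance} of an $n$-cluster with $n_1$ odd points to be $|1-2n_1/n|$.
It does not depend on the representative of the cluster.
Set
\[
  \rho(m)=\frac{2849+15m^2+15m^4+m^6}{2880}.
\]

\begin{proposition}
\label{prop:six}
Let $\Lambda$ be a primitive lattice with a homomorphism $\chi\colon\Lambda\to\Z/2\Z$.
There are a primitive lattice~$L$ of rank $\rank\Lambda+6$ and a surjective homomorphism $L\to\Lambda$ which maps clusters to clusters, such that every $n$-cluster of imbalance~$m$ has
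\[
  n^6\big(\rho(m)+O(1/n)\big)
\]
preimages.
The implied constant is absolute.
\end{proposition}

\begin{proof}
First apply Lemma~\ref{lem:first}.
The height is a homomorphism from the resulting lattice to~$H$.
The parities of $2z_1$, $z_1-z_2$, and $z_1-z_3$ are coordinates on $H/2H$.
Choose an automorphism of $H/2H$ which maps the subgroup on which $z_1-z_2$ is even onto $\Z^3/2H$.
Now apply Lemma~\ref{lem:second}, taking for~$\varphi$ the height followed by this automorphism.

The number of preimages is $n^6$ minus the total number of bad triples in the $n^3$ multisets~\eqref{eq:heights}.
A triple is bad precisely when the following conditions hold:
\begin{itemize}
  \item $z_1-z_2$ has the same parity at all three points;
  \item exactly two of the points have the same value of~$\chi$; and
  \item $z_1-z_3$ has different parities at these two points.
\end{itemize}
These conditions depend only on the relative order of $n_1$, of $p_1,p_2,p_3$, and of the three indices.
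Up to an error $O(n^5)$, we may therefore replace all six variables by uniform points on a circle of length~$1$ and compute a volume.
The two values of~$\chi$ occupy arcs of lengths $\mu$ and $\nu$, where $\mu+\nu=1$ and $\mu\nu=(1-m^2)/4$.

Suppose that two points of the triple lie in the arc of length~$\mu$ and the third lies in the other arc.
These unordered triples have volume $\mu^2\nu/2$.
The three points cut the circle into arcs of lengths $a,b,c$, where the first arc joins the first two points.
The triple is bad when $p_1$ and $p_2$ lie in the same one of these three arcs and exactly one of $p_1,p_3$ lies in the first.
This has probability
\[
  a^2(1-a)+a(b^2+c^2)=a-a^2-2abc .
\]
Write $b=b'+u$ and $c=c'+\nu-u$.
Then $(b',a,c')$ is uniform on the simplex $b'+a+c'=\mu$, and $u$ is independently uniform on $[0,\nu]$.
Hence
\[
  \EE[a]=\frac\mu3,\qquad
  \EE[a^2]=\frac{\mu^2}6,\qquad
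  \EE[abc]=\frac{\mu^3}{60}+\frac{\mu^2\nu}{12}+\frac{\mu\nu^2}{18}.
\]
Multiply $\EE[a-a^2-2abc]$ by $\mu^2\nu/2$, and add the same expression with $\mu$ and $\nu$ exchanged.
The result is
\[
  \frac{\mu\nu}{15}-\frac{(\mu\nu)^2}{10}+\frac{(\mu\nu)^3}{45}
  =\frac{31-15m^2-15m^4-m^6}{2880}=1-\rho(m).\qedhere
\]
\end{proof}

\subsection{The imbalance of a random cluster}

Let $M$ be even, and let $\chi$ be the homomorphism on $A_{M-1}^*$ with $\chi(e_S)=\#S\bmod2$.
Let $\mathbf m$ be the imbalance of a uniformly random $n$-cluster.
For $\theta,z\ge0$, define $\omega=\omega(\theta,z)\ge0$ by
\[
  \cosh\omega=\cosh\theta\cosh z .
\]
For $u\ge0$ and $v,y>0$, set
\[
  \Omega(u,v,y)=y\,\omega(u/y,v/y)
  \qquad\text{and}\qquad
  \Gamma(u,y)=\min_{v>0}\big(\Omega(u,v,y)-\log v-1\big).
\]
Since $\Omega\ge v$, the minimizers stay in a compact subset of $(0,\infty)$ when $(u,y)$ varies in a compact set.
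In particular, $\Gamma$ is continuous.
We also have $\Gamma(0,y)=0$.

\begin{lemma}
\label{lem:laplace}
Uniformly in $u\ge0$ and $n\ge1$, we have
\[
  \log\EE[\cosh(Mu\mathbf m)]=M\,\Gamma(u,n/M)+O(\log M).
\]
\end{lemma}

\begin{proof}
Put $\theta=Mu/n$.
In Example~\ref{ex:clusters}, the parity changes from the $i$th point to the next exactly when the value~$i$ occurs an odd number of times in~$p$.
Since $M$ is even, this holds cyclically.
Exponential generating functions therefore give
\[
  2n^M\,\EE[\cosh(n\theta\mathbf m)]
  =M!\,[z^M]\tr
  \begin{pmatrix}e^\theta\cosh z&e^\theta\sinh z\\e^{-\theta}\sinh z&e^{-\theta}\cosh z\end{pmatrix}^{\!n}.
\]
The matrix has determinant~$1$ and trace $2\cosh\omega$, so the trace of its $n$th power is $2\cosh(n\omega)$.
Write $\cosh(n\omega)=\sum_kc_kz^{2k}$.
This is the $n$th Chebyshev polynomial evaluated at $\cosh\theta\cosh z$.
As a function of~$z^2$, it is entire of order~$\frac12$ and has only negative zeros.
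By Hadamard's factorization and Newton's inequalities, the sequence $k!\,c_k$ is positive and log-concave.

Let $k_0=M/2$.
Choose $z>0$ so that $k!\,c_kz^{2k}k_0^{-k}$ is largest at $k=k_0$.
For this value of~$z$,
\[
  \cosh(n\omega)\le c_{k_0}z^M\,k_0!\,k_0^{-k_0}e^{k_0}=O(\sqrt M)\,c_{k_0}z^M .
\]
On the other hand, $c_{k_0}z^M\le\cosh(n\omega)$ for every $z>0$.
Hence
\[
  \log c_{k_0}=\min_{z>0}\big(n\,\omega(\theta,z)-M\log z\big)+O(\log M).
\]
Substituting $z=Mv/n$ and applying Stirling's formula proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:gamma}
The function~$\Gamma$ has the following properties.
\begin{enumerate}
  \item[(a)] For $u>0$ and $y_0>1$, there is a $\gamma>0$ such that $\Gamma(u,y_0-\delta)\ge\Gamma(u,y_0)+\gamma\delta$ for all $\delta\in[0,1]$.
  \item[(b)] For $0\le m<1$, we have $\Gamma(u,y)\ge um+\frac12\log(1-m^2)$.
  \item[(c)] We have $\Gamma(u,y)\le\frac{u^2}{2y}\coth\frac1y$.
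\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v>0$, put $\theta=u/y$ and $z=v/y$.
Differentiation gives
\[
  \frac{\partial\Omega}{\partial y}
  =\coth\omega\cdot\big(\omega\tanh\omega-\theta\tanh\theta-z\tanh z\big).
\]
As a function of $\log\cosh\theta$, the quantity $\theta\tanh\theta$ vanishes at~$0$ and has the strictly decreasing derivative $1+2\theta/\sinh(2\theta)$.
It is therefore strictly subadditive.
Since $\log\cosh\omega=\log\cosh\theta+\log\cosh z$, we get $\partial\Omega/\partial y<0$.
This derivative is bounded away from zero on a compact set containing the relevant minimizers, which proves~(a).

Letting $y\to\infty$ shows that
\[
  \Omega(u,v,y)\ge\sqrt{u^2+v^2}\ge um+v\sqrt{1-m^2}.
\]
Subtracting $\log v+1$ and minimizing over~$v$ gives~(b).
Convexity of $\log\cosh$ gives $(\omega-z)\tanh z\le\log\cosh\theta\le\theta^2/2$.
Taking $v=1$ proves~(c).
\end{proof}

\subsection{Finding a valley}

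Let $V(m)=\log(\rho(m)/\rho(0))$ for $m\in[0,1]$.
This function is increasing.
It is strictly convex, because $P=2880\rho$ satisfies $PP''\ge2849\cdot30>96^2\ge(P')^2$.
For $\kappa>0$, define
\[
  F(m,\kappa,y)=\Gamma\big(\kappa V'(m),y\big)-\kappa\big(mV'(m)-V(m)\big)
\]
and
\[
  \Phi(\kappa,y)=\max_{0\le m\le1}F(m,\kappa,y).
\]
Taking $m=0$ shows that $\Phi\ge0$.

\begin{lemma}
\label{lem:limit}
Let $M\to\infty$ through even integers, with $N/M\to\kappa>0$ and $n/M\to y>0$.
Then
\[
  \frac1M\log\EE\big[e^{NV(\mathbf m)}\big]\longrightarrow\Phi(\kappa,y).
\]
\end{lemma}

\begin{proof}
For $m\in[0,1]$, set $Y_m=e^{N(V(m)-mV'(m))}\cosh(NV'(m)\mathbf m)$.
Convexity gives $e^{NV(\mathbf m)}\ge Y_m$, and we have $e^{NV(\mathbf m)}\le2Y_m$ when $\mathbf m=m$.
Since $\mathbf m$ takes at most $n+1$ values,
\[
  \max_m\EE[Y_m]\le\EE\big[e^{NV(\mathbf m)}\big]\le2(n+1)\max_m\EE[Y_m].
\]
Now apply Lemma~\ref{lem:laplace} and the continuity of~$F$.
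\end{proof}

The next proposition produces a convex corner in the graph of~$\Phi$.

\begin{proposition}
\label{prop:corner}
Let $y_0=1000$.
There are $\kappa\in(0,90)$ and $\gamma>0$ such that $\Phi(\kappa,y_0)=0$ and $\Phi(\kappa,y_0-\delta)\ge\gamma\delta$ for all $\delta\in[0,1]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gamma}(c),
\begin{equation}
\label{eq:upper}
  F(m,\kappa,y_0)\le\kappa\Big(0.505\,\kappa\,V'(m)^2-\big(mV'(m)-V(m)\big)\Big).
\end{equation}
We have $V(m)=am^2+O(m^4)$ with $a=15/2849$.
For $\kappa=90$, the expression in the large parentheses is $a(181.8\,a-1)m^2+O(m^4)$, and $181.8\,a<0.96$.
Hence there is an $m_1\in(0,\frac12)$ such that $F(m,\kappa,y_0)\le0$ for all $m\le m_1$ and all $\kappa\le90$.

Consider the continuous function $\kappa\mapsto\max_{m_1\le m\le1}F(m,\kappa,y_0)$.
By~\eqref{eq:upper} and the strict convexity of~$V$, it is negative for small $\kappa>0$.
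It is positive at $\kappa=90$, since Lemma~\ref{lem:gamma}(b) gives
\[
  F\big(1/\sqrt2,90,y_0\big)
  \ge90\log\Big(1+\frac{11.375}{2849}\Big)-\frac{\log2}2>0.358-0.347 .
\]
Choose $\kappa$ at which this function vanishes.
Then $\Phi(\kappa,y_0)=0=F(m_0,\kappa,y_0)$ for some $m_0\ge m_1$.
Lemma~\ref{lem:gamma}(a), applied to $u=\kappa V'(m_0)>0$, now gives $F(m_0,\kappa,y_0-\delta)\ge\gamma\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Take $y_0,\kappa,\gamma$ from Proposition~\ref{prop:corner}, and set $\Delta=y_0(\log2+\gamma/2)$.
Given a large~$d$, choose an even integer $M=d/\Delta+O(1)$, and put $N=\lfloor\kappa M\rfloor$.
Since $\Delta>693>1+6\kappa$, we have $M-1+6N\le d$.

Starting from $A_{M-1}^*$, apply Proposition~\ref{prop:six} a total of $N$ times, pulling back~$\chi$ at each step.
Then take primitive refinements of layered lattices with $K=\Z$ and $\varphi=0$ until the rank is~$d$.
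Let $L$ be the resulting primitive lattice.
Lifting preserves the imbalance, so Example~\ref{ex:clusters}, Lemma~\ref{lem:lift}, and Proposition~\ref{prop:six} give
\[
  E(L;n)=n^d\,\EE\big[(\rho(\mathbf m)+O(1/n))^N\big].
\]
Fix $y>0$ and let $n=\lfloor yM\rfloor$.
The error terms then change $E(L;n)$ by a bounded factor.
By Lemma~\ref{lem:limit}, as $d\to\infty$,
\[
  \frac1M\log\frac{2^{-n}E(L;n)}{M^d\rho(0)^N}
  \longrightarrow\Theta(y):=\Delta\log y-y\log2+\Phi(\kappa,y).
\]
The function $\Delta\log y-y\log2$ has derivative $\gamma/2$ at~$y_0$.
Proposition~\ref{prop:corner} and the inequality $\Phi\ge0$ therefore give
\[
  \Theta(y_0\pm\delta)\ge\Theta(y_0)+\frac{\gamma\delta}2-O(\delta^2)
\]
for both signs.
Fix $\delta>0$ so small that both values exceed $\Theta(y_0)$.
Let $n_0=y_0M$ and $n_\pm=\lfloor(y_0\pm\delta)M\rfloor$.
Then $2^{-n_\pm}E(L;n_\pm)$ exceeds $2^{-n_0}E(L;n_0)$ by a factor exponential in~$d$.
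For all large~$d$, Lemma~\ref{lem:valley} shows that the $f$-vector of $\Vor(L)$ is not unimodal.
\end{proof}

\end{document}
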